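\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Lyapunov exponents at weak disorder without mixing}
\author{Claude}
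\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the one-dimensional Anderson model with a stationary ergodic potential of finite variance and a small coupling constant $\la$. If the conditional mean of the potential given its remote past vanishes, we prove that $\la^{-2}$ times the Lyapunov exponent converges, locally in $L^1$ of the energy, to the value predicted by perturbation theory. In the same sense the logarithmic amplitude of the solutions homogenizes to a Brownian motion with drift. No mixing rate, no rate of decay of correlations and no Gaussian structure is assumed. Under Kotani's hypothesis alone, that the potential is not deterministic, we prove that the exponent is of exact order $\la^2$ at most energies. For functions of fractional Gaussian noise the asymptotic formula holds at every energy inside the band except the centre.
\end{abstract}

{\scriptsize\textit{Keywords:} Lyapunov exponent, Anderson model, long range dependence, Kotani theory, martingale approximation, homogenization, sum rule}

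{\scriptsize\textit{MSC Subject classification:} 82B44, 47B80, 37H15, 60F05, 60G10}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This article determines, for small $\la$, the growth rate of the solutions to
\begin{equation}\label{eq}
-\psi(n+1)-\psi(n-1)+\la V_n\psi(n)=E\psi(n),\qquad E=-2\cos k,\quad 0<k<\pi,
\end{equation}
when the random potential $V$ has arbitrarily long memory. Here $V$ is stationary and ergodic, with mean zero and variance one. The growth rate is the Lyapunov exponent $\gamma_\la(E)$, the inverse of the localization length. For $\la=0$ the solutions are plane waves. For small $\la$ their amplitude changes over distances of order $\la^{-2}$, so \eqref{eq} is a slow/fast system with $V$ as its fast environment.

Second order perturbation theory predicts that
\begin{equation}\label{formula}
\gamma_\la(E)\approx\la^2\gamma_*(E),\qquad \gamma_*(E)=\frac{S(2k)}{8\sin^2k},
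\end{equation}
where $S$ is the spectral density of $V$. For independent potentials this is Thouless's weak disorder formula \cite{Tho}. For correlated potentials it underlies a large physics literature, much of it about long range correlations \cite{IK,IKM}. It has been proved for independent potentials by Pastur and Figotin \cite{PF}, for Markovian noise in the continuum by Arnold, Papanicolaou and Wihstutz \cite{APW}, and for smooth functions of hyperbolic maps by Chulaevsky and Spencer \cite{CS}; see also Bourgain and Schlag \cite{BS}. The most general result known to us is that of Sadel and Schulz-Baldes \cite{SS}, who allow a sufficiently fast polynomial mixing rate. In all these works the correlations are summable.

At the other end stands Kotani's theorem \cite{Kot,Sim}. If $V$ is not determined by its past, then $\gamma_\la(E)>0$ for almost every $E$. This needs no decay of correlations, but it gives no lower bound. Two questions lie between these results. Is \eqref{formula} true when no rate of any kind is assumed? Does Kotani's hypothesis by itself force the exponent to be of order $\la^2$? We answer both affirmatively, outside a set of energies of small measure. For the first we need only that the remote past does not help to predict the mean of $V_0$.

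The method is adapted from Gehringer and Li \cite{GL}, who homogenize slow/fast systems in a fractional environment that is not strongly mixing. They split the environment into a part known at a given time and a part that is new, a device going back to \cite{Hai} and developed further in \cite{LS}. From the conditional expectations they build a martingale that approximates the driver. They then pass to the nonlinear equation by a deterministic theorem, the continuity of the rough path solution map.

We keep the splitting and the martingale, but the last step has to change. The bounds on iterated integrals in \cite{GL}, and in the recent work \cite{EKP}, rely on a Gaussian structure. For general square integrable potentials the natural termwise bounds are false \cite{MTT}. We use instead two deterministic properties of scattering, causality and a conservation law. Together they show that the martingale accounts for almost all of the reflected wave, so that nothing is left over for the memory of the potential.

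The results are stated in \S\ref{results} and the tools are collected in \S\ref{prelim}. In \S\ref{single} we treat a single energy under an extra hypothesis; this short argument shows the martingale method in its simplest form. The quantitative form of Kotani's theorem is proved in \S\ref{lower} and the main theorem in \S\ref{main}. Three computations are deferred to the appendix.

\subsection*{Notation}
\begin{itemize}\itemsep0pt
\item $(V_n)_{n\in\Z}$ is the coordinate process on $\Omega=\R^\Z$ and $\theta$ is the shift. The measure $\PP$ is invariant and ergodic, $\E V_0=0$ and $\E V_0^2=1$. Always $0<\la\le1$.
\item $\F_n=\sigma(V_j:j\le n)$, $\F_{-\infty}=\bigcap_n\F_n$ and $c(j)=\E V_0V_j$.
\item A spectral density is normalised by $c(j)=\frac1{2\pi}\int_0^{2\pi}e^{ijx}S(x)\,dx$.
\item $\HH_0\psi(n)=-\psi(n+1)-\psi(n-1)$.
\item Complex energies are written $z=E+i\eps=-2\cos k$, with $0<\Re k<\pi$ and $\Im k\ge0$. We set $g=i/(2\sin k)$.
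\item $I$ is a compact interval in $(-2,2)$ and $I^+=\{E+i\eps:E\in I,\ 0<\eps\le1\}$. On $I^+$ one has $\Im k\asymp\eps$, $|g|\lesssim1$ and $|\Re g|\lesssim\eps$.
\item A test function $\chi$ is smooth and supported in the interior of $I$.
\item The constants in $\lesssim$ and $O(\cdot)$ may depend on $I$, on test functions and on the law of $V$. They never depend on $\la$, on $\eps$ or on a lattice site.
\end{itemize}

\section{Formulation of main results}\label{results}

\begin{definition}
The potential is \emph{non-deterministic} if $V_0$ is not $\F_{-1}$-measurable, modulo null sets. It is \emph{regular} if $\E[V_0|\F_{-\infty}]=0$.
\end{definition}

A regular potential is non-deterministic, and it has a spectral density $S\in L^1$; see \S\ref{innov}. Thus $\gamma_*$ in \eqref{formula} is defined almost everywhere and is locally integrable. The Lyapunov exponent is $\gamma_\la=\lim_nn^{-1}\E\log\|M_n\|$, where $M_n$ is the transfer matrix of \eqref{eq} over $n$ sites.

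\subsection{Homogenization and the weak disorder formula}

Let $\psi$ solve \eqref{eq} with real, non-zero, deterministic data $(\psi(0),\psi(1))$. Its \emph{amplitude} $\alpha_n\in\C$ is defined by
\[
\psi(j)=\alpha_ne^{ikj}+\bar\alpha_ne^{-ikj},\qquad j=n,\,n+1 .
\]
For $n\ge0$ it is $\F_n$-measurable.

\begin{maintheorem}[\S\ref{main}]\label{A}
Let $V$ be regular and let $I\subset(-2,2)$ be a compact interval.
\begin{itemize}
\item[(a)] The weak disorder formula holds in $L^1(I)$:
\[
\lim_{\la\to0}\int_I\Big|\frac{\gamma_\la(E)}{\la^2}-\frac{S(2k)}{8\sin^2k}\Big|\,dE=0 .
\]
\item[(b)] With $B$ a standard Brownian motion,
\[
\Big(\log\big|\alpha_{\lfloor u/\la^2\rfloor}/\alpha_0\big|\Big)_{u\ge0}\longrightarrow
\big(\gamma_*u+\sqrt{\gamma_*}\,B_u\big)_{u\ge0},
\]
in the sense that every finite dimensional characteristic function converges in $L^1(I)$.
\end{itemize}
\end{maintheorem}

\begin{remark}
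Regularity says that $\|\E[V_n|\F_0]\|_2\to0$, at any speed. The theorem gives no rate and makes no claim about an individual energy. Where the hypotheses of \cite{PF,CS,SS} hold, those works are more precise: they give error terms, and \cite{SS} also covers the band centre and the band edges.
\end{remark}

\subsection{A quantitative Kotani theorem}

\begin{maintheorem}[\S\ref{lower}]\label{B}
Let $V$ be non-deterministic and let $I\subset(-2,2)$ be a compact interval. There are $C,\la_0>0$, depending on $I$ and on the law of $V$, such that for $0<\la\le\la_0$ and $0<\delta\le\frac1{20}$,
\[
\int_I\gamma_\la\,dE\le C\la^2,\qquad
\big|\{E\in I:\gamma_\la(E)\le\delta\la^2\}\big|\le\frac{C}{\log\log(1/\delta)} .
\]
\end{maintheorem}

\begin{remark}
Hence $\delta\la^2\le\gamma_\la\le\la^2/\delta$ outside a subset of $I$ whose measure tends to zero with $\delta$, uniformly in $\la\le\la_0$. The potential may have a periodic or any other deterministic component. The hypothesis cannot be dropped, as periodic potentials show. Exceptional energies do occur: the random dimer model \cite{DWP} is regular, and its exponent vanishes at two energies. We do not claim that the double logarithm is optimal.
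\end{remark}

Let us describe the proofs and their sources. Let $R_N$ be the reflection coefficient of a stretch of $N\approx t/\la^2$ sites. We compute its correlation with martingales built from the innovations of $V$. The innovation at site $n$ is orthogonal to what is reflected before $n$, by conditioning. After integration in the energy it is also almost orthogonal to what is reflected well after $n$, because that echo returns later. Only a few sites remain, and for these the Born approximation is valid. On the other hand, a sum rule fixes the energy average of $-\log(1-|R_N|^2)$. For a regular potential the martingale exhausts this average up to $O(t^3)$, and Theorem~\ref{A} follows. For Theorem~\ref{B} we regard the same kind of correlation as an analytic function of the energy. It does not vanish identically in the limit, while Kotani's inequality makes it small wherever $\gamma_\la\ll\la^2$.

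The martingale method is due to Gordin \cite{Gor}, and the martingale differences \eqref{D} are those of Peligrad and Wu \cite{PW}. Sum rules for square summable potentials, and their local versions, come from Deift and Killip \cite{DeK,Kil}. Causality is combined with a conservation law in deterministic layer stripping \cite{SWG}. Lemma~\ref{coherent} is a form of the O'Doherty--Anstey formula, known for mixing media \cite{FGPS} and for certain long range dependent media \cite{GS}. Inequality \eqref{KS} is due to Kotani and Simon. To our knowledge the saturation of the sum rule by a martingale, and the analytic function of \S\ref{lower}, are new.

\subsection{A single energy, and examples}

\begin{maintheorem}[\S\ref{single}]\label{C}
Fix $E=-2\cos k\in(-2,2)$. Suppose that $\sum_{n\ge0}e^{2ikn}\E[V_n|\F_0]$ converges in $L^2$ and that $e^{4ik}$ is not an eigenvalue of $\theta$. Then $S(2k):=\sum_{j\in\Z}c(j)e^{2ikj}$ converges, and $\la^{-2}\gamma_\la(E)\to\gamma_*(E)$ as $\la\to0$.
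\end{maintheorem}

\emph{Fractional potentials.} Let $B$ be a two-sided Brownian motion and let
\begin{equation}\label{frac}
V_n=\Phi\Big(\int_{-\infty}^nh(n-s)\,dB_s\Big),\qquad
\|h\|_2=1,\quad |h(s+1)-h(s)|\lesssim s^{-\beta}\ \text{ for large }s,
\end{equation}
where $\beta>\frac32$ and $\Phi$ has mean zero and variance one under the standard Gaussian measure. With $\beta=\frac52-H$ this includes fractional Gaussian noise of any Hurst parameter $H$, and the fractional Ornstein--Uhlenbeck environment of \cite{GL} with $H>\frac12$. The correlations need not be summable. We check in \S\ref{app-frac} that Theorem~\ref{C} applies at every $E\in(-2,2)\setminus\{0\}$. At $E=0$ the formula fails already for independent potentials \cite{KW}.

\emph{Expanding maps.} Let $\mathcal T$ be an exact endomorphism of a probability space and $V_n=f\circ\mathcal T^n$, with $f$ of mean zero and variance one. The time reversal of the two-sided extension of $V$ is regular, and reversal changes neither $\gamma_\la$ nor $S$. So Theorems~\ref{A}(a) and~\ref{B} apply. This covers intermittent maps with a finite absolutely continuous invariant measure. It also covers the doubling map with an arbitrary square integrable $f$; for bounded measurable $f$, positivity almost everywhere was shown in \cite{DaK}.

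\section{Preliminaries}\label{prelim}

\subsection{Innovations and fast phases}\label{innov}

Let $\M$ be the space of complex, $\F_0$-measurable $d\in L^2$ with $\E[d|\F_{-1}]=0$. The orthogonal projection onto $\M$ is $P=\E[\,\cdot\,|\F_0]-\E[\,\cdot\,|\F_{-1}]$, so bounded elements are dense in $\M$.

If $V$ is regular, then $V_0=\sum_{j\ge0}(PV_j)\circ\theta^{-j}$, an orthogonal sum. Hence $c(l)=\sum_{j\ge0}\E[PV_j\,PV_{j+l}]$ for $l\ge0$. These are the Fourier coefficients of $x\mapsto\E|\sum_je^{ijx}PV_j|^2$. Therefore $S$ exists, and
\begin{equation}\label{D}
D(E)=\sum_{j\ge0}e^{2ikj}PV_j\ \text{ converges in }L^2(I;\M),\qquad \E|D(E)|^2=S(2k)\ \text{ a.e.}
\end{equation}

\begin{lemma}\label{phase}
Let $|\omega|=1$, where $\omega$ is not an eigenvalue of $\theta$, and let $Y\in L^1$. Let $\zeta_n$ be random variables of modulus one with $|\zeta_{n+1}-\omega\zeta_n|\le C\la|V_n|$. Then
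\[
\E\Big|\frac1M\sum_{n=m+1}^{m+M}\zeta_n\,Y\circ\theta^n\Big|\to0\qquad\text{as }\la\to0\text{ and }M\to\infty,
\]
uniformly in $m$ and in the choice of $(\zeta_n)$.
\end{lemma}
\begin{proof}
By approximation we may take $Y$ bounded. Cutting the sum into blocks of length $L$ bounds the left side by
$\|L^{-1}\sum_{j<L}\omega^jY\circ\theta^j\|_1+\|Y\|_\infty(C\la L+L/M)$.
The first term tends to zero as $L\to\infty$, by the mean ergodic theorem.
\end{proof}

\subsection{Some scattering theory}

Let $W$ be a real potential of finite support. There is a unique solution of $(\HH_0+W)\psi=z\psi$ that equals $e^{ikn}+Re^{-ikn}$ to the left of the support and $Te^{ikn}$ to the right. The coefficients $R$ and $T\ne0$ are analytic in a neighbourhood of $\{\Im z>0\}\cup(-2,2)$. At real energies $|R|^2+|T|^2=1$, and we put
\[
\Lambda(R)=-\log(1-|R|^2)=-2\log|T| .
\]
The Green function of $\HH_0$ is $ge^{ik|n-m|}$. If $W$ is supported in $[1,\infty)$ and $\eps>0$, the Green function $G$ of $\HH_0+W$ satisfies
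\begin{equation}\label{green}
G(0,0)=g(1+R),\qquad G(n,0)=gTe^{ikn}\quad\text{to the right of the support}.
\end{equation}
We remove the first order phase from $T$ by setting $\tau=T\exp(g\sum_nW_n)$. At real energies $g$ is imaginary, so $|\tau|=|T|\le1$.

Write $R_n,T_n,\tau_n$ for the coefficients of $W=\la V\one_{[1,n]}$, and define $R_\infty$ for $\eps>0$ by the first identity in \eqref{green}. Let $m_+$ be the Green function at $(1,1)$ of $\HH_0+\la V$ restricted to $[1,\infty)$. Since $G(0,0)=1/(e^{-ik}-m_+)$,
\begin{equation}\label{mob}
R_\infty=\varphi(m_+),\qquad \varphi(m)=-1+\frac{2i\sin k}{m-e^{-ik}} .
\end{equation}
For $z\in I^+$ and $\Im m\ge0$ we have $|m-e^{-ik}|\gtrsim1+|m|$. Thus $R_\infty$, and likewise every $R_n$, is bounded on $I^+$ by a deterministic constant. We also set
\[
Q_n=\la^2\sum_{j=1}^nV_j^2,\qquad A_n=\{Q_{n-1}\le2\},\qquad
p_n=\exp\Big(2ikn-2g\la\sum_{j=1}^{n-1}V_j\Big).
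\]
Both $A_n$ and $p_n$ are $\F_{n-1}$-measurable, and $T_{n-1}^2e^{2ikn}=\tau_{n-1}^2p_n$. At real energies $|p_n|=1$. By the ergodic theorem, $\PP(A_n\text{ holds for all }n\le\la^{-2})\to1$.

At a real energy, a real solution is a linear combination of the scattering solution and its conjugate. Comparing amplitudes on the two sides gives
\begin{equation}\label{amp}
\alpha_n=(\alpha_0-\bar R_n\bar\alpha_0)/\bar T_n .
\end{equation}
Applied to the shifted potential, this shows that
\begin{equation}\label{block}
\log\Big|\frac{\alpha_{m+N}}{\alpha_m}\Big|=\Psi(\zeta,R_N\circ\theta^m),\qquad
\Psi(\zeta,R)=\log|1-\zeta R|+\tfrac12\Lambda(R),
\end{equation}
where $\zeta=e^{2ikm}\alpha_m/\bar\alpha_m$ is $\F_m$-measurable. The norm of the map \eqref{amp} lies between $1/|T_n|$ and $2/|T_n|$, and $\log|1-\zeta R|$ has mean zero over $|\zeta|=1$. So, with $\langle\cdot\rangle$ the average over the argument of $\alpha_0$,
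\begin{equation}\label{gam}
\gamma_\la(E)=\lim_{n\to\infty}\frac1{2n}\E\Lambda(R_n)=\lim_{n\to\infty}\frac1n\Big\langle\E\log\Big|\frac{\alpha_n}{\alpha_0}\Big|\Big\rangle .
\end{equation}

\subsection{The transmitted wave}

Fix a smooth function $\rho$ that equals $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$. For a test function $\chi$ put
\[
K_\chi=\Delta\big(\eps\chi(E)\rho(\eps)\big),\qquad
\tilde\chi=\big(\chi+i\eps\chi'-\tfrac12\eps^2\chi''\big)\rho(\eps).
\]
Then $|K_\chi|\lesssim\eps$ and $|\bar\partial\tilde\chi|\lesssim\eps^2$. The formulas of Green and Stokes give
\begin{equation}\label{GS}
\int\chi u\,dE=-\iint_{I^+}K_\chi\,u,\qquad \int\chi h\,dE=2i\iint_{I^+}h\,\bar\partial\tilde\chi .
\end{equation}
Here $u$ is harmonic and smooth up to $I$, while $h$ is bounded and analytic, with boundary values taken almost everywhere.

The following lemma is deterministic. It is proved in \S\ref{app-trace}.

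\begin{lemma}\label{trace}
Let $W$ be real with finite support, $Q=\sum_nW_n^2$ and $G_r=(\HH_0+rW-z)^{-1}$. For $\eps>0$,
\begin{equation}\label{logtau}
\log\tau=\int_0^1(1-r)\sum_{j,l}W_jW_l\,G_r(j,l)^2\,dr .
\end{equation}
Moreover $|\log\tau|\le Q/\eps^2$, $\int_\R|\log\tau(E+i\eps)|\,dE\le\pi Q/\eps$, and
\begin{equation}\label{taubound}
|\tau|\le e^{CQ}\quad\text{on }I^+,
\end{equation}
where $C$ depends only on $I$.
\end{lemma}

To second order, $\log\tau$ is an iterated sum of the potential. Its limit is described by
\[
w(z)=\frac1{8\sin^2k}\sum_{j\in\Z}c(j)e^{2ik|j|},\qquad \Im z>0,
\]
which plays the part of the area correction in \cite{GL}. The series has positive real part. By Fatou's theorem $w$ therefore has boundary values almost everywhere, and for regular $V$ they satisfy $\Re w=\gamma_*$.

\begin{lemma}\label{coherent}
Let $\la\to0$ and $\la^2n\to s>0$. Then $\log\tau_n(z)\to-sw(z)$ in $L^1(\PP)$ whenever $\Im z>0$. If $V$ is regular, then for every test function
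\begin{align}
\E\int\chi\,\Lambda(R_n)\,dE&\to2s\int\chi\gamma_*\,dE,\label{sumrule}\\
\int\chi\,\tau_n^2\,dE&\to\int\chi\,e^{-2sw}\,dE\qquad\text{in probability}.\label{weak}
\end{align}
\end{lemma}
\begin{proof}
By the ergodic theorem $Q_n\to s$ in $L^1$, and $\kappa:=\la\max_{1\le j\le n}|V_j|\to0$ almost surely. Since $\|G_r-G_0\|\le\kappa/\eps^2$, replacing $G_r$ by $G_0$ in \eqref{logtau} costs at most $2Q_n\kappa/\eps^3$. What remains is
\[
\tfrac12g^2\la^2\sum_{1\le j,l\le n}V_jV_l\,e^{2ik|j-l|} .
\]
Each diagonal $j-l=m$ converges by the ergodic theorem, and is bounded by $|g|^2Q_ne^{-2|m|\Im k}$. So the sum tends to $-sw$. The convergence is in $L^1$ because $|\log\tau_n|\le Q_n/\eps^2$.

By \eqref{GS} the left side of \eqref{sumrule} is $2\E\iint K_\chi\log|\tau_n|$. By Lemma~\ref{trace} the strip $\eps<\eps_0$ contributes $O(\eps_0)$, uniformly in $\la$. Since also $|w|\lesssim1/\eps$, the limit is $-2s\iint K_\chi\Re w$. To identify it, let $w_L$ be defined like $w$ with the extra weights $(1-|j|/L)_+$. Then $|w_L|\lesssim1/\eps$ and $w_L\to w$ on $I^+$, while $\Re w_L\to\gamma_*$ in $L^1(I)$ by Fej\'er's theorem. Applying \eqref{GS} to $\Re w_L$ gives $-\iint K_\chi\Re w=\int\chi\gamma_*$.

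Finally, by \eqref{taubound}, $\tau_n^2$ is uniformly bounded on $I^+$ on the event $Q_n\le s+1$. Hence $e^{-2sw}$ is bounded there too, and \eqref{weak} follows from the second formula in \eqref{GS} by dominated convergence.
\end{proof}

\subsection{The reflected wave}

\begin{lemma}\label{echo}
\begin{itemize}
\item[(a)] For $z\in I^+$ and $1\le n\le N\le\infty$, with $n$ finite,
\[
R_N-R_{n-1}=-g\,p_n\tau_{n-1}^2\,Y_{n,N},\qquad
\E\Big|Y_{n,N}-\la\sum_{j=0}^{N-n}e^{2ikj}V_{n+j}\Big|\lesssim\frac{\la^2}{\eps^2}.
\]
In particular $\E|Y_{n,N}|\lesssim\la/\eps^2$.
\item[(b)] For $E\in I$ and $1\le n\le m<\infty$, with $\Sigma=\la\sum_{j=n}^m|V_j|$,
\[
R_m-R_{n-1}=-g\,p_n\tau_{n-1}^2\,\la\sum_{j=0}^{m-n}e^{2ikj}V_{n+j}+O(\Sigma^2).
\]
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $G$ and $G'$ be the resolvents for the potentials $\la V\one_{[1,N]}$ and $\la V\one_{[1,n-1]}$, and let $W$ be the difference of these potentials. Evaluate $G-G'=-G'(W-WGW)G'$ at $(0,0)$. This is legitimate also for $N=\infty$, since $G'(\cdot,0)$ decays exponentially. By \eqref{green},
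\[
R_N-R_{n-1}=-gT_{n-1}^2\Big(\sum_jW_je^{2ikj}-\sum_{j,l}W_je^{ikj}G(j,l)W_le^{ikl}\Big).
\]
As $\|G\|\le1/\eps$, the double sum is at most $\eps^{-1}\sum_jW_j^2e^{-2j\Im k}$ in modulus. Factor out $e^{2ikn}$ and take expectations.

(b) If $|g|\Sigma>\frac14$ the claim is trivial, because $|R|,|\tau|\le1$. Otherwise the Neumann series shows that the reflection coefficient $r$ of $\la V\one_{[n,m]}$ satisfies $|r|\le\frac13$ and $r=-g\la\sum_{j=n}^mV_je^{2ikj}+O(\Sigma^2)$. Now use the composition rule $R_m-R_{n-1}=T_{n-1}^2\,r/(1-\tilde Rr)$, where $\tilde R$ is the reflection coefficient of $\la V\one_{[1,n-1]}$ from the right and $|\tilde R|\le1$.
\end{proof}

\section{A single energy: proof of Theorem \ref{C}}\label{single}

Put $b_n=g\la V_n$, which is imaginary, and $\zeta_n=e^{2ikn}\alpha_{n-1}/\bar\alpha_{n-1}$, which is $\F_{n-1}$-measurable. Equation \eqref{eq} reads $\bar\alpha_n=\bar\alpha_{n-1}\big(1+b_n(1+\zeta_n)\big)$. The inverse step has the same form, so
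\begin{equation}\label{step}
\big|\log|\alpha_n/\alpha_{n-1}|\big|\le\log(1+2|b_n|).
\end{equation}
Taylor expansion for small $|b_n|$, and trivial bounds otherwise, give
\begin{align}
\log|\alpha_n/\alpha_{n-1}|&=\Re(b_n\zeta_n)+\tfrac12|b_n|^2\Re(1+\zeta_n)^2+O\big(|b_n|^2(|b_n|\wedge1)\big),\label{pr1}\\
\zeta_{n+1}&=e^{2ik}\big(\zeta_n-b_n(1+\zeta_n)^2\big)+O\big(|b_n|(|b_n|\wedge1)\big).\label{pr2}
\end{align}

By hypothesis $U_n=\sum_{j\ge0}e^{2ikj}\E[V_{n+j}|\F_{n-1}]$ is a stationary sequence in $L^2$. The variable $V_n+e^{2ik}U_{n+1}-U_n$ has conditional mean zero given $\F_{n-1}$. Therefore
\[
\E[V_n\zeta_n]=\E[U_n\zeta_n]-\E[U_{n+1}\zeta_{n+1}]+\E\big[U_{n+1}(\zeta_{n+1}-e^{2ik}\zeta_n)\big].
\]
Insert this into the expectation of \eqref{pr1}, use \eqref{pr2}, and sum over $n\le M$. The first two terms telescope. With $Y=e^{2ik}U_1V_0+\frac12V_0^2\in L^1$ we obtain
\[
\frac1M\E\log\Big|\frac{\alpha_M}{\alpha_0}\Big|
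=\frac{\la^2|g|^2}M\sum_{n=1}^M\Re\E\big[(1+\zeta_n)^2\,Y\circ\theta^n\big]+o(\la^2)+O(1/M).
\]
By dominated convergence, the term $o(\la^2)$ is uniform in $M$ and $\alpha_0$.

The eigenvalues of $\theta$ form a group, so neither $e^{2ik}$ nor $e^{4ik}$ is one. By Lemma~\ref{phase} the terms containing $\zeta_n$ and $\zeta_n^2$ vanish in the limit. Thus \eqref{gam} gives $\la^{-2}\gamma_\la\to|g|^2\Re\E Y$. Finally $\E Y=\frac12c(0)+\sum_{j\ge1}c(j)e^{2ikj}$ is a convergent series with real part $\frac12S(2k)$, and $|g|^2=1/(4\sin^2k)$. \qed

\section{Non-deterministic potentials}\label{lower}

\subsection{Small exponents make the reflection predictable}

We use three standard facts about ergodic potentials with $\E\log(1+|V_0|)<\infty$; see \cite{CL,PF}. Let $G$ be the Green function of $\HH_0+\la V$ on $\Z$, and let $m_-$ be the Green function at $(-1,-1)$ of its restriction to $(-\infty,-1]$. There is a probability measure $\nu$, the density of states, such that
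\begin{equation}\label{HJT}
\gamma_\la(z)=\int\log|z-x|\,\nu(dx),\qquad \E G(0,0)=\int\frac{\nu(dx)}{x-z},\qquad \gamma_\la(z)=-\E\log|m_\pm| .
\end{equation}
The first identity holds for all $z$, and the other two for $\Im z>0$. The first implies
\begin{equation}\label{mono}
\gamma_\la(E+i\eps)\ge\gamma_\la(E),\qquad\int_\R\big(\gamma_\la(E+i\eps)-\gamma_\la(E)\big)\,dE=\pi\eps .
\end{equation}

\begin{lemma}\label{kotani}
On $I^+$ we have
\[
\E\big|R_\infty-\E[R_\infty|\F_0]\big|^2\lesssim\gamma_\la/\eps-\partial_\eps\gamma_\la+\eps^2 .
\]
\end{lemma}

This is a consequence of the inequality of Kotani and Simon, and we derive it in \S\ref{app-kotani}.

\subsection{An analytic correlation function}

Let $V$ be non-deterministic and put $d=P(\arctan V_0)$. This is a bounded real element of $\M$. The number $\E[V_0d]$ is the mean conditional covariance of $V_0$ and $\arctan V_0$ given $\F_{-1}$. It is strictly positive, because $\arctan$ is strictly increasing and $V_0$ is not $\F_{-1}$-measurable. With $N=\lfloor\la^{-2}\rfloor$ define
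\[
Z(z)=\la\sum_{n=1}^N\frac{\one_{A_n}}{p_n(z)}\,d\circ\theta^n,\qquad F_\la(z)=\E\big[R_\infty(z)Z(z)\big].
\]
On $A_n$ we have $|\la\sum_{j<n}V_j|\le\sqrt{2N}$. So $Z$ is a sum of martingale differences that are bounded locally uniformly in $z$, and $F_\la$ is analytic in the upper half plane.

\begin{proposition}\label{F}
\begin{itemize}
\item[(a)] $|F_\la|\lesssim\eps^{-2}$ on $I^+$.
\item[(b)] As $\la\to0$, $F_\la$ converges pointwise on $I^+$ to an analytic function that does not vanish identically.
\item[(c)] If $z\in I^+$ and $\eps\le\la^2$, then $|F_\la|\lesssim1$ and $|F_\la|^2\lesssim\gamma_\la/\eps-\partial_\eps\gamma_\la+\eps^2$.
\end{itemize}
\end{proposition}
\begin{proof}
In the $n$th term we may replace $R_\infty$ by $R_\infty-R_{n-1}$, by the martingale property. Lemma~\ref{echo}(a) then gives
\[
F_\la=-g\la\sum_{n=1}^N\E\big[\one_{A_n}\tau_{n-1}^2\,Y_{n,\infty}\;d\circ\theta^n\big].
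\]
By \eqref{taubound} the factor $\one_{A_n}\tau_{n-1}^2$ is bounded on $I^+$, which proves (a). By Lemma~\ref{coherent} this factor tends to $e^{-2sw}$ in probability when $\la^2n\to s\in(0,1)$. Writing the sum as an integral over $s$, dominated convergence yields
\[
F_\la\longrightarrow-g\int_0^1e^{-2sw}\,ds\ \sum_{j\ge0}e^{2ikj}\E[V_jd].
\]
Each of the three factors is analytic in the upper half plane, and none vanishes identically. Indeed $w\to0$ as $z\to i\infty$, and the power series has constant term $\E[V_0d]>0$. This proves (b).

If $\eps\le\la^2$, then $|p_n|^{-1}\le\exp(C\eps N+C\eps\sqrt N)\lesssim1$ on $A_n$. Hence $\E|Z|^2\lesssim1$. Since $R_\infty$ is bounded and $\E[Z|\F_0]=0$, part (c) follows from the Cauchy--Schwarz inequality and Lemma~\ref{kotani}.
\end{proof}

\subsection{Concluding Theorem \ref{B}}

Let $I'\subset(-2,2)$ be a compact interval containing $I$ in its interior. We use the preceding results on $I'$.

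For the upper bound take a test function $\chi\ge\one_I$ on $I'$. By \eqref{GS} and Lemma~\ref{trace} we have $\int\chi\Lambda(R_n)\,dE\lesssim Q_n$. Now \eqref{gam} and Fatou's lemma give $\int_I\gamma_\la\lesssim\la^2$.

For the lower bound let $A=\{E\in I:\gamma_\la(E)\le\delta\la^2\}$, and assume $|A|>0$. Since $\gamma_\la/\eps-\partial_\eps\gamma_\la=-\eps\,\partial_\eps(\gamma_\la/\eps)$ and $\gamma_\la\ge0$, Proposition~\ref{F}(c) and \eqref{mono} give
\[
\int_{\delta\la^2}^{\la^2}\int_A|F_\la(E+i\eps)|^2\,dE\,\frac{d\eps}\eps
\lesssim1+\int_A\frac{\gamma_\la(E+i\delta\la^2)}{\delta\la^2}\,dE\le1+|A|+\pi .
\]
So there is an $\eps_1\in[\delta\la^2,\la^2]$ with
\begin{equation}\label{smallF}
\int_A|F_\la(E+i\eps_1)|^2\,dE\lesssim\frac1{\log(1/\delta)} .
\end{equation}

By Proposition~\ref{F}(b) there are a point $z_0$ inside $I'\times(0,\frac12)$ and a constant $c_0>0$ such that $|F_\la(z_0)|\ge c_0$ for all small $\la$. Consider the harmonic measure of the rectangle $I'\times[\eps_1,\eps_1+\frac12]$ seen from $z_0$. Uniformly for small $\la$, its density is bounded above, and it is at least some $c_1>0$ on $I+i\eps_1$. Choose a constant $M$ such that $|F_\la|\le M$ on the base and $|F_\la|\le M\eps^{-2}$ on the other three sides. The function $\log|F_\la|$ is subharmonic and $\log(1/\eps)$ is integrable. Using also Jensen's inequality and \eqref{smallF},
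\[
\log\frac{c_0}M\le C+c_1\int_A\log\frac{|F_\la(E+i\eps_1)|}M\,dE
\le C+\frac{c_1}2|A|\log\frac{C}{|A|\log(1/\delta)} .
\]
As $|A|\log(C/|A|)$ is bounded above, we conclude that $|A|\log\log(1/\delta)\le C'$, with $C'$ independent of $\la$ and $\delta$. \qed

\section{Homogenization for regular potentials}\label{main}

In this section $V$ is regular and energies are real unless stated otherwise. Fix $t\in(0,1]$, and put $N=\lfloor t/\la^2\rfloor$ and $R=R_N$. We let $\la\to0$ first and $t\to0$ afterwards.

\subsection{The approximating martingale}

Let $\mathcal A=C([0,t];L^2(I;\M))$ with the supremum norm. Call $a\in\mathcal A$ \emph{simple} if it is a finite sum of products $\beta(s)\phi(E)d$, with $\beta$ continuous, $\phi$ smooth and $d\in\M$ bounded. Simple elements are dense. For $a\in\mathcal A$ define
\[
X^a(E)=\la\sum_{n=1}^N\one_{A_n}\,p_n(E)\;a(\la^2n,E)\circ\theta^n,\qquad
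v^a(E)=\int_0^t\E|a(s,E)|^2\,ds .
\]
The summands $\xi_n$ of $X^a$ are martingale differences. Hence
\begin{equation}\label{iso}
\E[X^a|\F_0]=0,\qquad\E\int_I|X^a|^2\,dE\le t\|a\|_{\mathcal A}^2 .
\end{equation}

\begin{lemma}\label{clt}
Let $a\in\mathcal A$. As $\la\to0$,
\[
\E\big[|X^a|^2\big|\F_0\big]\to v^a\quad\text{and}\quad\E\big[(X^a)^2\big|\F_0\big]\to0\qquad\text{in }L^1(I\times\Omega).
\]
If $\Theta$ is bounded and Lipschitz, then $\E\Theta(X^a)\to\E\Theta(\sqrt{v^a}\,\mathcal N)$ in $L^1(I)$. Here $\mathcal N$ is a rotation invariant complex Gaussian variable with $\E|\mathcal N|^2=1$.
\end{lemma}
\begin{proof}
By \eqref{iso} we may assume that $a$ is simple, so that $|\xi_n|\le C\la$. Fix $E$ such that $e^{4ik}$ is not an eigenvalue of $\theta$; this excludes countably many energies. With probability tending to one, all the indicators equal one. Approximate the functions $\beta$ by step functions. The ergodic theorem gives $\sum_n|\xi_n|^2\to v^a$ in $L^1$, and Lemma~\ref{phase} with $\zeta_n=p_n^2$ gives $\sum_n\xi_n^2\to0$ in $L^1$. The first two claims follow by orthogonality and bounded convergence in $E$.

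For the third we use McLeish's theorem \cite{McL}. It says that if an array of real martingale differences is bounded by a deterministic null sequence, and the sum of squares tends to $\sigma^2$ in probability, then the sum converges in law to $N(0,\sigma^2)$. It applies to $\Re(\mu\xi_n)$ for every $\mu\in\C$, with $\sigma^2=\frac12|\mu|^2v^a$.
\end{proof}

The martingale that approximates $R$ is $X=X^{a_*}$, where
\[
a_*(s,E)=-g\,e^{-2sw(E)}D(E).
\]
Since $|e^{-2sw}|=e^{-2s\gamma_*}\le1$, dominated convergence shows that $a_*\in\mathcal A$. By \eqref{D} we have $|g|^2\E|D|^2=2\gamma_*$, and so
\begin{equation}\label{v}
v:=v^{a_*}=\tfrac12(1-e^{-2y}),\qquad y:=2t\gamma_*(E).
\end{equation}

\subsection{Correlation with the reflected wave}

\begin{proposition}\label{corr}
For every $a\in\mathcal A$ and every test function $\chi$,
\[
\lim_{\la\to0}\E\int\chi\,R\,\overline{X^a}\,dE=\int_0^t\!\int\chi\,\E[a_*\bar a]\,dE\,ds .
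\]
\end{proposition}
\begin{proof}
By \eqref{iso} and $|R|\le1$, it suffices to treat $a=\beta(s)\phi(E)d$ with $d$ bounded. We absorb $\bar\phi$ into $\chi$. Since $\bar p_n=1/p_n$, the left side before the limit is
\[
\la\sum_{n=1}^N\bar\beta(\la^2n)\,\E\Big[\one_{A_n}\,\bar d\circ\theta^n\int\chi\,\frac{R_N}{p_n}\,dE\Big].
\]
Fix an integer $\ell\ge1$. In the $n$th term put $m=(n+\ell-1)\wedge N$ and write
\[
R_N=R_{n-1}+(R_m-R_{n-1})+(R_N-R_m).
\]
The constants below may depend on $a$, but not on $\ell$.

\emph{The past.} The term $R_{n-1}$ contributes zero, because $R_{n-1}$, $p_n$ and $A_n$ are $\F_{n-1}$-measurable.

\emph{The future.} We may assume $m=n+\ell-1<N$. The function $h=(R_N-R_m)/p_n$ is analytic on the closure of $I^+$. Let $A_n'=A_n\cap\{Q_m-Q_{n-1}\le1\}$. On this event $|\tau_m|\lesssim1$ on $I^+$ by \eqref{taubound}, and $|\la\sum_{j=n}^mV_j|\le\sqrt\ell$. Hence, for some $c_2>0$,
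\[
|p_{m+1}/p_n|\le\exp\big(-2\ell\Im k+2\sqrt\ell\,|\Re g|\big)\lesssim e^{-c_2\eps\ell}.
\]
By Lemma~\ref{echo}(a), $h=-g\,\tau_m^2\,Y_{m+1,N}\,p_{m+1}/p_n$. So Stokes' formula \eqref{GS} gives
\[
\E\,\one_{A_n'}\Big|\int\chi h\,dE\Big|\lesssim\int_0^1\eps^2\,e^{-c_2\eps\ell}\,\frac\la{\eps^2}\,d\eps\lesssim\frac\la\ell .
\]
The event $A_n\setminus A_n'$ has probability at most $\la^2\ell$, and $|h|\le2$ on the real axis. After multiplying by $\la$ and summing over $n$, the future contributes $O(1/\ell+\la\ell)$.

\emph{The present.} We apply Lemma~\ref{echo}(b). Since $\E\Sigma^2\le\la^2\ell^2$, the error terms add up to $O(\la\ell^2)$. The last $\ell$ values of $n$ contribute $O(\la^2\ell^2)$. What remains is
\[
-\la^2\sum_{n\le N-\ell}\bar\beta(\la^2n)\sum_{j=0}^{\ell-1}\E\Big[\one_{A_n}\,(V_j\bar d)\circ\theta^n\int\chi\,g\,e^{2ikj}\,\tau_{n-1}^2\,dE\Big].
\]
The inner integral is bounded. By \eqref{weak} it converges in probability to a constant when $\la^2n\to s\in(0,t)$. Moreover $\E[V_j\bar d]=\E[PV_j\,\bar d]$. So the expression tends to
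\[
-\int_0^t\bar\beta(s)\int\chi\,g\,e^{-2sw}\,\E\Big[\bar d\sum_{j=0}^{\ell-1}e^{2ikj}PV_j\Big]dE\,ds .
\]
Now let $\ell\to\infty$ and use \eqref{D}.
\end{proof}

\subsection{Saturation of the sum rule}

Write $\Lambda(R)=|R|^2+\frac12|R|^4+\Gamma$, so that $\Gamma\ge\frac13|R|^6$. Set
\[
K(E)=\E\big[|R-X|^2+\Gamma\big].
\]

\begin{proposition}\label{sat}
There is an absolute constant $C$ such that, for every test function $\chi\ge0$,
\[
\limsup_{\la\to0}\int\chi K\,dE\le C\int\chi\,(y^3\wedge y)\,dE,\qquad
\limsup_{\la\to0}\int\chi\sqrt K\,dE\le C\int\chi\sqrt{y^3\wedge y}\,dE .
\]
\end{proposition}
\begin{proof}
By Proposition~\ref{corr} and Lemma~\ref{clt}, both $\E\int\chi R\bar X$ and $\E\int\chi|X|^2$ tend to $\int\chi v$. Hence
\[
\E\int\chi|R|^2=\E\int\chi|R-X|^2+\int\chi v+o(1).
\]
The sum rule \eqref{sumrule} says that $\E\int\chi\Lambda(R)\to\int\chi y$. Subtracting,
\begin{equation}\label{budget}
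\E\int\chi\Big(|R-X|^2+\tfrac12|R|^4+\Gamma\Big)\longrightarrow\int\chi\,(y-v).
\end{equation}

The right side is of order $t^2$. We show that the quartic term uses up this order. By convexity,
\[
\tfrac12|R|^4\ge\tfrac12|X|^4-2|X|^3|R-X|\ge\tfrac12|X|^4-2|X|^6-\tfrac12|R-X|^2 .
\]
So $\frac12|R-X|^2+\frac12|R|^4\ge\Theta(X)$, where $\Theta(x)=(\frac12|x|^4-2|x|^6)_+$ is bounded and Lipschitz. Since $\E|\mathcal N|^4=2$ and $\E|\mathcal N|^6=6$, we have $\E\Theta(\sqrt v\mathcal N)\ge(v^2-12v^3)_+$. Lemma~\ref{clt} and \eqref{budget} now give
\[
\limsup_{\la\to0}\frac12\int\chi K\le\int\chi\big(y-v-(v^2-12v^3)_+\big).
\]
The bracket is at most $y$. For $y\le1$ it is $O(y^3)$, because $v=y-y^2+O(y^3)$ by \eqref{v}. This proves the first bound.

For the second, use $2\sqrt K\le K/q+q$ with a smooth function $q>0$, and apply the first bound to $\chi/q$. Let $q\ge\delta$ converge to $\delta+\sqrt{y^3\wedge y}$ in $L^1(I)$ and almost everywhere, and then let $\delta\to0$.
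\end{proof}

\subsection{Concluding Theorem \ref{A}}

\begin{proposition}\label{generator}
There are random variables $\mathcal E=\mathcal E(\la,t,E)\ge0$ with the following two properties.
\begin{itemize}
\item[(a)] For every test function $\chi\ge0$, $\ \lim_{t\to0}\limsup_{\la\to0}t^{-1}\int\chi\,\E\mathcal E\,dE=0$.
\item[(b)] Let $f:\R\to\C$ have $f(0)=0$ and bounded derivatives of orders one to three. Then, for every $\F_0$-measurable $\zeta$ with $|\zeta|=1$,
\[
\Big|\E\big[f(\Psi(\zeta,R))\big|\F_0\big]-t\gamma_*\big(f'(0)+\tfrac12f''(0)\big)\Big|\le C_f\,\mathcal E .
\]
\end{itemize}
\end{proposition}
\begin{proof}
We claim that
\[
f(\Psi)=-f'(0)\Re(\zeta R)+\Big(\frac{f''(0)}4-\frac{f'(0)}2\Big)\Re(\zeta^2R^2)
+\Big(\frac{f'(0)}2+\frac{f''(0)}4\Big)|R|^2+O(|R|^3+\Gamma).
\]
For $|R|\le\frac12$ this is Taylor's formula. For $|R|>\frac12$ it follows from $|\Psi|\le\log2+\frac12\Lambda(R)$. Thus (b) holds with
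\[
\mathcal E=\big|\E[R|\F_0]\big|+\big|\E[R^2|\F_0]\big|+\big|\E\big[|R|^2\big|\F_0\big]-y\big|+\E\big[|R|^3+\Gamma\big|\F_0\big].
\]

To prove (a), replace $R$ by $X$ in the first three terms. Since $|R|\le1$, each replacement costs at most $2|R-X|+|R-X|^2$ inside the conditional expectation. Also $\E|R|^3\le\sqrt{3K}$. By \eqref{iso} and Lemma~\ref{clt},
\[
\E\mathcal E\le C(\sqrt K+K)+(y-v)+o(1),
\]
where $o(1)\to0$ in $L^1(I)$ as $\la\to0$. We have $0\le y-v\le y^2\wedge y$. Proposition~\ref{sat} therefore gives
\[
\limsup_{\la\to0}\frac1t\int\chi\,\E\mathcal E\,dE\le\frac Ct\int\chi\,y\,(\sqrt y\wedge1)\,dE
=2C\int\chi\,\gamma_*\big(\sqrt{2t\gamma_*}\wedge1\big)\,dE,
\]
with an absolute constant $C$. This tends to zero with $t$, because $\gamma_*\in L^1(I)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Since $I$ is arbitrary, it is enough to prove convergence in $L^1(\chi\,dE)$ for test functions $\chi\ge0$.

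(a) Cut $[1,JN]$ into $J$ blocks of length $N$. By \eqref{block}, stationarity, and Proposition~\ref{generator}(b) with $f(x)=x$,
\[
\Big|\E\log|\alpha_{JN}/\alpha_0|-Jt\gamma_*\Big|\le CJ\,\E\mathcal E
\]
for every $\alpha_0$. Letting $J\to\infty$ and using \eqref{gam}, we get $|N\gamma_\la-t\gamma_*|\le C\,\E\mathcal E$. Since $\la^2N\to t$,
\[
\limsup_{\la\to0}\int\chi\,|\la^{-2}\gamma_\la-\gamma_*|\,dE\le\limsup_{\la\to0}\frac Ct\int\chi\,\E\mathcal E\,dE .
\]
The left side does not depend on $t$, and the right side tends to zero as $t\to0$.

(b) For $\mu\in\R$ take $f(x)=e^{i\mu x}-1$ in Proposition~\ref{generator}(b). This gives
\begin{equation}\label{char}
\Big|\E\big[e^{i\mu\Psi(\zeta,R)}\big|\F_0\big]-e^{t\gamma_*(i\mu-\mu^2/2)}\Big|\le C_\mu\big(\mathcal E+y^2\wedge y\big).
\end{equation}
Given times $0=u_0<\dots<u_r$, cut the stretch of sites corresponding to $(u_{j-1},u_j]$ into $J$ blocks with parameter $t=(u_j-u_{j-1})/J$. For fixed $J$ a bounded number of sites is left over. By \eqref{step} their contribution tends to zero with $\la$.

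Now compute the joint characteristic function of the increments by conditioning on the past of each block in turn, starting from the last. All factors have modulus at most one, so the errors \eqref{char} add up. After integration against $\chi$ and letting $\la\to0$, each of the $rJ$ errors is $o(1/J)$. Letting $J\to\infty$ leaves the characteristic function of independent Gaussian increments with mean and variance $\gamma_*(u_j-u_{j-1})$.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{trace}}\label{app-trace}

By translation we may assume that $W$ is supported in $[1,n-1]$ for some $n$. Let $T(r)$ be the transmission coefficient of $rW$. For $0\le j\le n$, the product form of the Green function gives $G_r(n,j)G_r(j,0)=G_r(n,0)G_r(j,j)$. Together with \eqref{green} and $\partial_rG_r=-G_rWG_r$, this yields
\[
\partial_r\log T=-\sum_jW_jG_r(j,j),\qquad\partial_r^2\log T=\sum_{j,l}W_jW_l\,G_r(j,l)^2 .
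\]
Since $T(0)=1$ and $G_0(j,j)=g$, Taylor's formula gives \eqref{logtau}.

Next, $2|W_jW_l|\le W_j^2+W_l^2$ and $\sum_l|G_r(j,l)|^2=\Im G_r(j,j)/\eps$. Hence
\[
|\log\tau|\le\frac1\eps\int_0^1\sum_jW_j^2\,\Im G_r(j,j)\,dr .
\]
The two bounds on $\log\tau$ follow from $\Im G_r(j,j)\le1/\eps$ and $\int_\R\Im G_r(j,j)\,dE=\pi$.

It remains to prove \eqref{taubound}. The function $u=\log|\tau|$ is harmonic in the upper half plane, smooth up to $(-2,2)$, and non-positive on that interval. Choose $\chi\in C_c^\infty(-2,2)$ with $\chi\ge0$ and $\chi=1$ near $I$. For $z_0\in I^+$ let $\mathcal G(z)=\frac1{2\pi}\log|(z-\bar z_0)/(z-z_0)|$. Then
\[
\Delta\big(\chi(E)\rho(\eps/4)\mathcal G\big)=-\delta_{z_0}+K_0,
\]
where $K_0$ has bounded support, at a distance from $z_0$ that is bounded below. Both $\mathcal G$ and $\partial_E\mathcal G$ vanish on the real axis, and $\rho'$ vanishes near $0$. So $|K_0|\lesssim\eps$, uniformly in $z_0$. Green's formula gives
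\[
u(z_0)=\iint K_0\,u+\int\chi\,u\,\partial_\eps\mathcal G\,dE .
\]
The last integral is non-positive, since $\partial_\eps\mathcal G$ is the Poisson kernel on the real axis. The first is $O(Q)$, since $\int|u(E+i\eps)|\,dE\le\pi Q/\eps$. \qed

\subsection{Proof of Lemma \ref{kotani}}\label{app-kotani}

We follow \cite{Sim} up to \eqref{KS}. The recursion $m_+=(\la V_1-z-m_+\circ\theta)^{-1}$ gives $\Im m_+=|m_+|^2(\eps+\Im m_+\circ\theta)$. Together with $|m_+|\le1/\eps$, it also shows that $\log|m_+|$ and $\log\Im m_+$ are integrable. The same holds for $m_-$. By \eqref{HJT} and $\log(1+x)\ge x/(1+x/2)$,
\[
2\gamma_\la=\E\log\Big(1+\frac\eps{\Im m_\pm}\Big)\ge\E\frac\eps{\Im m_\pm+\eps/2}.
\]
Put $a=m_++i\eps/2$ and $b=m_-+E-\la V_0+i\eps/2$. Then $G(0,0)=-1/(a+b)$, and $\partial_\eps\gamma_\la=\E\Im G(0,0)$ by \eqref{HJT}. Therefore
\begin{equation}\label{KS}
4\Big(\frac{\gamma_\la}\eps-\partial_\eps\gamma_\la\Big)
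\ge\E\Big[\frac1{\Im a}+\frac1{\Im b}-\frac{4\Im(a+b)}{|a+b|^2}\Big]
=\E\Big[\Big(\frac1{\Im a}+\frac1{\Im b}\Big)\frac{|a+\bar b|^2}{|a+b|^2}\Big].
\end{equation}

If $|a|\le|b|$, then $1/\Im a\ge(1+|a|)^{-2}$ and $|a+b|\le2(1+|b|)$. The case $|b|\le|a|$ is symmetric. So the last integrand is at least
\[
\frac{|a+\bar b|^2}{4(1+|a|)^2(1+|b|)^2}\gtrsim|\varphi(a)-\varphi(-\bar b)|^2,
\]
with $\varphi$ as in \eqref{mob}. Moreover $|\varphi(a)-R_\infty|\lesssim\eps$. Since $\varphi(-\bar b)$ is $\F_0$-measurable, and conditional expectation is the best $\F_0$-measurable approximation in $L^2$, the lemma follows. \qed

\subsection{Conditional expectations of fractional potentials}\label{app-frac}

We verify the hypotheses of Theorem~\ref{C} for \eqref{frac}. Expand $\Phi=\sum_{q\ge1}c_qH_q$ in monic Hermite polynomials, so that $\sum_qq!\,c_q^2=1$. Let $\mathcal B_0\supset\F_0$ be generated by the increments of $B$ up to time $0$. Put $h_n=h(n-\cdot)\one_{(-\infty,0]}$, and let $\mathcal I_q$ be the $q$-fold Wiener integral. Splitting the Gaussian variable into its known and its new part, as in \cite{GL}, gives
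\[
\E[V_n|\mathcal B_0]=\sum_{q\ge1}c_q\,\mathcal I_q(h_n^{\otimes q}).
\]
Thus $\|\E[V_n|\mathcal B_0]\|_2\le\|h_n\|_2\to0$. Once $\|h_n\|_2\le\frac12$, we have
\[
\|h_{n+1}^{\otimes q}-h_n^{\otimes q}\|_2\le q2^{1-q}\|h_{n+1}-h_n\|_2\le\|h_{n+1}-h_n\|_2\lesssim n^{1/2-\beta}.
\]
Since $\beta>\frac32$, it follows that $\sum_n\|\E[V_{n+1}-V_n|\F_0]\|_2<\infty$. By summation by parts, $\sum_ne^{2ikn}\E[V_n|\F_0]$ converges in $L^2$ for every $k\in(0,\pi)$. Finally $V$ is a factor of a Bernoulli shift, so the only eigenvalue of $\theta$ is $1$. And $e^{4ik}=1$ only for $E=0$.

\end{document}
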